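# Sharp quadratic conditions for convergence of the Sum-Product Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard conditions for convergence of the Sum-Product Algorithm (Loopy Belief Propagation, LBP) are linear in the strengths $N$ of the factors. At maximum degree $\Delta$, the spectral radius condition of Mooij and Kappen guarantees convergence for $(\Delta-1)N<1$. We derive conditions that are quadratic in the strengths. For pairwise models on arbitrary finite alphabets, LBP with any fixed cyclic order of the variables converges from all initial messages if $\sum_j (N_{ij}/(1-N_{ij}))^2<1$ at every variable. It also converges if $\Delta\ge100$ and $(\Delta-1)N^2<1$. Both conditions are sharp, and under either one parallel LBP converges to an orbit of period at most two. For binary variables with coupling matrix $J$, parallel LBP converges to a unique fixed point if $\|J\|_2+2\max|J_{ij}|<1$. For arbitrary factor graphs we obtain a family of conditions that contains the spectral radius condition.

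**Keywords:** Sum-Product Algorithm, Loopy Belief Propagation, convergence, Lyapunov function, Kesten–Stigum threshold, spin glass

## I. Introduction

The Sum-Product Algorithm [1], or LBP, approximates the marginals of a graphical model by passing messages. It is widely used in decoding, computer vision and statistical physics. On graphs with cycles the messages may oscillate forever, so one would like to certify convergence from the factors alone.

To our knowledge, the best general certificate that is uniform in the local evidence is the spectral radius condition of Mooij and Kappen [2], found for pairwise models also by Ihler, Fisher and Willsky [3]. It shows that LBP forgets its initial messages. On a $\Delta$-regular graph such an argument must stop at coupling strength $1/(\Delta-1)$, where a ferromagnet acquires several fixed points. Yet in the experiments of [2], LBP converges on frustrated models with much stronger couplings.

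In this work we prove convergence without first proving uniqueness, by constructing Lyapunov functions for the ordinary undamped updates. This raises the admissible strength from $1/(\Delta-1)$ to $1/(\sqrt\Delta+1)$ for every $\Delta\ge5$. For $\Delta\ge100$ we reach $1/\sqrt{\Delta-1}$, and we show that this is the exact threshold. For smaller degrees the exact threshold remains open.

## II. Background

### A. Graphical model

We consider finitely many variables $x_i$ with finite domains and a distribution
$$P(x)\propto\prod_i\psi^i(x_i)\prod_{I}\psi^I(x_I).$$
Here $I$ runs over a collection of sets of at least two variables, and all factors are strictly positive. The degree $d_i$ is the number of sets $I$ that contain $i$.

Following [2], the *strength* of $\psi^I$ between $i,j\in I$ is
$$N(\psi^I,i,j)=\max_{\alpha\ne\alpha',\ \beta\ne\beta',\ \gamma,\gamma'}\tanh\Big(\frac14\log\frac{\psi^I_{\alpha\beta\gamma}\,\psi^I_{\alpha'\beta'\gamma'}}{\psi^I_{\alpha'\beta\gamma}\,\psi^I_{\alpha\beta'\gamma'}}\Big),$$
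where the three subscripts are the values of $x_i$, $x_j$ and $x_{I\setminus\{i,j\}}$. For a pair factor we write $N_{ij}$. In a *binary pairwise* model, $x_i=\pm1$, $\psi^i=e^{h_ix_i}$ and $\psi^{ij}=e^{J_{ij}x_ix_j}$, so that $N_{ij}=\tanh|J_{ij}|$.

### B. Loopy Belief Propagation

The state of LBP consists of positive messages $\mu^{I\to i}(x_i)$, considered up to scaling. Put $\mu^{i\to I}=\psi^i\prod_{J\ni i,\,J\ne I}\mu^{J\to i}$. The update rule is
$$\tilde\mu^{I\to i}(x_i)\propto\sum_{x_{I\setminus i}}\psi^I(x_I)\prod_{j\in I\setminus i}\mu^{j\to I}(x_j).\tag{1}$$
*Parallel LBP* iterates the map $f$ that applies (1) to all messages at once. A *visit* to $i$ applies (1) to the messages into $i$. *Sequential LBP* repeats a *sweep* that visits each variable once, in an arbitrary fixed order. The two schemes have the same fixed points.

At any time the beliefs are
$$b_i=\frac{\psi^i}{Z_i}\prod_{I\ni i}\mu^{I\to i},\qquad b_I=\frac{\psi^I}{Z_I}\prod_{i\in I}\mu^{i\to I},$$
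with normalizing constants $Z_i$ and $Z_I$. We write $p_{Ii}$ for the $x_i$-marginal of $b_I$. The messages are a fixed point exactly when $p_{Ii}=b_i$ for all $i\in I$.

Theorem 4 of [2] states that parallel LBP converges to a unique fixed point if the matrix
$$A_{I\to i,\,J\to j}=N(\psi^I,i,j)\,\mathbf 1[j\in I\setminus i]\,\mathbf 1[J\ne I]\tag{2}$$
has spectral radius $\rho(A)<1$.

## III. Special case: pairwise interactions

We begin with pair factors, for which the results are sharp. The tools in the first two subsections hold for arbitrary factors and are used again in Section IV.

### A. Divergences, kernels and bounds

Write $\operatorname{osc}v=\max v-\min v$, and $\|v\|_c^2=\sum v^2/c$ for a positive vector $c$. If $c$ is a probability vector, then $\|v\|_1\le\|v\|_c$. The Kullback–Leibler divergence satisfies
$$2D(p\|q)=\int_0^1\|q-p\|^2_{p+\alpha(q-p)}\,2\alpha\,d\alpha.\tag{3}$$
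The inequalities of Pinsker and Hoeffding give
$$\|p-q\|_1^2\le2D(p\|q)\le\big(\tfrac12\operatorname{osc}\log(q/p)\big)^2.\tag{4}$$

A positive matrix $K$ has *strength at most $N$* if its cross ratios $K_{xy}K_{x'y'}/(K_{xy'}K_{x'y})$ are at most $\Lambda=\lambda^2$, where $\lambda=(1+N)/(1-N)$. Rescaling rows or columns preserves this property. The $(x_i,x_j)$-marginal of $b_I$ always has strength at most $N(\psi^I,i,j)$, because a ratio of sums is at most the largest ratio of their terms.

If $K$ is stochastic and $c$ is a probability vector, we call $cK$ an *image*. Any two images $P,Q$ satisfy $\max(P/Q)\le\Lambda\min(P/Q)$, and hence $\Lambda^{-1}\le P/Q\le\Lambda$.

**Lemma 1.** *Let $K$ be stochastic of strength at most $N$. Let $\delta\ne0$ have sum zero, and put $\tau=\|\delta\|_1$ and $M=(|\delta|/\tau)K$. Let $p,q$ be positive probability vectors.*

*(a) $\|\delta K\|_1\le N\tau$.*

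*(b) $\|\delta K\|_B^2\le N^2\tau^2Z\|M\|_B^4$ for every positive vector $B$ with sum $Z$.*

*(c) $\operatorname{osc}\log(qK/pK)\le N\operatorname{osc}\log(q/p)$.*

*(d) $\operatorname{osc}\log(qK/pK)\le2\kappa(N)\|q-p\|_1$, where $\kappa(N)=N(1+N)/(1-N)^2$.*

*(e) Under a joint distribution of strength at most $N$, any functions $g(x)$ and $h(y)$ satisfy $\operatorname{Cov}(g,h)^2\le N^2\operatorname{Var}g\operatorname{Var}h$.*

*Proof.* Let $P,Q$ be the images of the normalized positive and negative parts of $\delta$. Then $\delta K=\tau rM$ with $r=\tanh(\frac12\log(P/Q))$. The argument of $\tanh$ ranges over an interval of length at most $2\operatorname{atanh}N$, so $|r-\zeta|\le N$ for some constant $\zeta$. Since $r$ has mean zero under $M$, we get $E_M|r|\le(\operatorname{Var}_Mr)^{1/2}\le N$. This is (a).

For (b), use the inner product of $\|\cdot\|_B$. The distance from $\delta K$ to the line spanned by $M$ is at most $N\tau\|M\|_B$. The vector $\delta K$ is orthogonal to $B$, and the projection of $M$ on $B$ has squared norm $1/Z$. Hence the same distance is at least $\|\delta K\|_B/(\sqrt Z\|M\|_B)$.

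Part (c) is Birkhoff's contraction theorem [4].

For (d), take $\delta=q-p$ and $C=(p+\alpha\delta)K$, so that $\partial_\alpha\log C=\frac\tau2(P-Q)/C$. Let $a,a'$ and $b,b'$ be the values of $P/C$ and $Q/C$ at two coordinates. These values are at most $\Lambda$, and $a'b/(ab')\ge1/\Lambda$. If $a\ge a'$ and $b'\ge b$, then
$$(a-a')+(b'-b)\le\Lambda\,(2-a'/a-b/b')\le2\lambda(\lambda-1).$$
Otherwise the left side is at most $\Lambda-1\le2\lambda(\lambda-1)$. Integrate over $\alpha$ and note that $\lambda(\lambda-1)=2\kappa(N)$.

For (e), part (a) shows that both conditional expectation operators contract $\operatorname{osc}$ by the factor $N$. The squared maximal correlation is an eigenvalue of their product with a nonconstant eigenfunction, so it is at most $N^2$. ∎

### B. The basic tool

Define
$$\Phi=\sum_i(d_i-1)\log Z_i-\sum_I\log Z_I .$$
Up to sign, this is Werner's Bethe log-partition function [5]. It is analytic in the log-messages and invariant under their normalization, and
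$$\frac{\partial\Phi}{\partial\log\mu^{I\to i}}=\sum_{J\ni i,\,J\ne I}(b_i-p_{Ji}).\tag{5}$$
Its stationary points are saddles [5], so it is not itself a Lyapunov function. Its increments, however, can be computed exactly.

**Lemma 2.** *Consider a visit to $i$. Write $b=b_i$ and $p_I=p_{Ii}$ before the visit, and use primes for values after it. Then $b'\propto b\prod_{I\ni i}(p_I/b)$ and $b_I'=b_I\,b'/p_I$ for $I\ni i$, and*
$$\Phi'-\Phi=\sum_{I\ni i}D(b\|p_I)-D(b\|b').\tag{6}$$

*Proof.* With a suitable normalization, (1) multiplies $\mu^{I\to i}$ by $p_I/b$. This multiplies $Z_i$ by $c=\sum b\prod_I(p_I/b)$ and $\mu^{i\to I}$ by $cb'/p_I$. Hence each $Z_I$ with $I\ni i$ is also multiplied by $c$, and $\Phi'-\Phi=-\log c$. Now average the identity $\log c=\sum_I\log(p_I/b)-\log(b'/b)$ under $b$. ∎

In particular, $p_{Ii}=b_i$ immediately after a visit to $i$.

Let $e_{Ii}(n)=\frac12\operatorname{osc}\log(p_{Ii}/b_i)$, evaluated just before the visit to $i$ in sweep $n$. Put $r_n^2=\sum_{I,i}e_{Ii}(n)^2$, and let $\Phi_n$ be the value of $\Phi$ after sweep $n$.

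After the first sweep, (1) confines the normalized messages to a compact set of positive vectors. On this set the three quantities in (4) are comparable. Constants implied by $O(\cdot)$ may depend on the model. During sweep $n\ge2$ the normalized log-messages move by $O(r_n)$, so $p_{Ii}-b_i=O(r_n)$ at the end of that sweep.

**Lemma 3.** *Suppose that there is a constant $C$ such that*
$$\sum_{n=n_0+1}^{n_1}r_n^2\le C(\Phi_{n_0}-\Phi_{n_1})+Cr_{n_0}^2\qquad\text{whenever }2\le n_0<n_1.\tag{7}$$
*Then sequential LBP converges to a fixed point.*

*Proof.* Since $\Phi$ is bounded, $\sum r_n^2<\infty$. By (6), $\Phi_n-\Phi_{n-1}=O(r_n^2)$, so $\Phi_n$ has a limit $\Phi_\infty$.

We finish with the usual Łojasiewicz argument [6]. Near any point $z$, a real analytic function satisfies $|\Phi-\Phi(z)|^\vartheta\le C\|\nabla\Phi\|$ for some $\vartheta\in[\frac12,1)$. We cover the compact set of limit points of the orbit by finitely many such neighborhoods. By (5), this gives $|\Phi_n-\Phi_\infty|^\vartheta=O(r_n)$ for large $n$.

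By (7), the tails $V_n=\sum_{m\ge n}r_m^2$ then satisfy $V_n^\vartheta=O(r_n)$. If $V_n>0$, it follows that
$$r_n=O\big((V_n-V_{n+1})V_n^{-\vartheta}\big)=O\big(V_n^{1-\vartheta}-V_{n+1}^{1-\vartheta}\big).$$
Thus $\sum r_n<\infty$ and the messages converge. The limit satisfies $p_{Ii}=b_i$. ∎

To verify (7), it suffices to find a quantity $L$ that decreases by at least a constant times $r_n^2$ in sweep $n$ and satisfies $0\le L-c\Phi=O(r_n^2)$ after that sweep, for some $c>0$.

### C. A sum-of-squares condition

The key estimate is a data processing inequality with an arbitrary third distribution $b$.

**Lemma 4.** *Let $K$ be stochastic of strength at most $N<\frac12$. For all positive probability vectors $p,q,b$,*
$$D(pK\|qK)\le\frac{N^2}{1-N}\,D(b\|q)+N\,D(b\|p).\tag{8}$$

*Proof.* We may assume $N>0$. Consider the exponential family of joint distributions proportional to $K_{xy}e^{g(x)+h(y)}$. For positive probability vectors $u,v$ it has exactly one member $\pi_{u,v}$ with these marginals. The divergence between two members is the Bregman divergence of the conjugate of the log-partition function [7, Ch. 3 and §5.2]. It is therefore given by (3), along the segment joining the two pairs of marginals, with the squared norm replaced by the Hessian
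$$H(\delta,\epsilon)=\sup_{g,h}\big\{2\delta\cdot g+2\epsilon\cdot h-\operatorname{Var}_{\pi_{u,v}}(g+h)\big\}.$$

Let $a_1,a_2\in(0,1)$ satisfy $(1/a_1-1)(1/a_2-1)=N^2$. Lemma 1(e) applies to every member of the family and gives
$$(1-N^2)\operatorname{Var}g\le\operatorname{Var}(g+h)\le\operatorname{Var}g/a_1+\operatorname{Var}h/a_2 .$$
Hence $H(\delta,0)\le\|\delta\|_u^2/(1-N^2)$ and $H(\delta,\epsilon)\ge a_1\|\delta\|_u^2+a_2\|\epsilon\|_v^2$.

Put $\pi=\pi_{p,pK}$, $\pi'=\pi_{q,qK}=\pi q/p$ and $\nu=\pi_{b,pK}$. Integrating the two bounds gives
$$D(\nu\|\pi)\le\frac{D(b\|p)}{1-N^2},\qquad D(\nu\|\pi')\ge a_1D(b\|q)+a_2D(pK\|qK).$$
We also have the identity $D(\nu\|\pi')=D(\nu\|\pi)+D(b\|q)-D(b\|p)$. Therefore
$$a_2D(pK\|qK)\le(1-a_1)D(b\|q)+\frac{N^2}{1-N^2}D(b\|p).$$
Choose $a_2=N/(1-N^2)$. Then $(1-a_1)/a_2=N^2/(1-N)$, and (8) follows. ∎

**Theorem 1.** *For pairwise interactions, suppose that*
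$$\max_i\sum_{j}\Big(\frac{N_{ij}}{1-N_{ij}}\Big)^2<1,\tag{9}$$
*where $j$ runs over the neighbors of $i$. Then sequential LBP converges to a fixed point, for every order of the variables and all initial messages.*

*Proof.* Condition (9) forces $N_{ij}<\frac12$. Let $\gamma\in(0,1)$ be at least the left side of (9), and put
$$L=\Phi+\frac1\gamma\sum_{I=\{i,j\}}\frac{D(b_i\|p_{Ii})+D(b_j\|p_{Ij})}{1-N_{ij}} .$$
Consider a visit to $i$ after the first sweep, with the notation of Lemma 2. Visits to the two ends of an edge $I=\{i,j\}$ alternate. So before the visit, $p_{Ij}=b_j=p_IK$, where $K=b_I(x_j\mid x_i)$. After it, $p_{Ii}=b'$ and $p_{Ij}=b'K$.

By (8), the summand for $I$ changes by
$$\frac{D(p_IK\|b'K)-D(b\|p_I)}{1-N_{ij}}\le\Big(\frac{N_{ij}}{1-N_{ij}}\Big)^2D(b\|b')-D(b\|p_I).$$
Combining this with (6) gives
$$L'-L\le-(1/\gamma-1)\sum_{I\ni i}D(b\|p_I).$$
Lemma 3 now applies. ∎

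### D. Improved bound for large degrees

If all strengths are at most $N$ and all degrees are at most $\Delta$, then (9) holds for $N<1/(\sqrt\Delta+1)$. Under these hypotheses one can go further, by using the fact that the changes $\log(p_I/b)$ at a variable add up to $\log(b'/b)$, up to a constant.

**Theorem 2.** *For pairwise interactions, suppose that all degrees are at most $\Delta$, where $\Delta\ge100$, and that all strengths are at most $N$, where*
$$(\Delta-1)N^2<1.\tag{10}$$
*Then sequential LBP converges to a fixed point, for every order of the variables and all initial messages.*

*Proof.* See Appendix A. ∎

### E. Parallel updates and uniqueness

**Corollary 1.** *Under the hypotheses of Theorem 1 or 2, $f^{2n}(\mu)$ converges for all initial messages $\mu$. Consequently, parallel LBP converges to a unique fixed point from all initial messages if and only if $f^2$ has only one fixed point.*

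*Proof.* Form the bipartite double cover. It has variables $(i,0)$ and $(i,1)$, with a copy of $\psi^{ij}$ between $(i,s)$ and $(j,1-s)$. Its degrees and strengths are those of the original model. Start with the messages $\mu$ into side 1, and let each sweep visit side 0 and then side 1. After $n$ sweeps the messages into side 1 are $f^{2n}(\mu)$, so this sequence converges.

If $f^2$ has only one fixed point, then $f$ fixes it as well, and both the even and the odd iterates converge to it. The converse is clear. ∎

This gives the full conclusion of [2] under a condition that takes the signs of the couplings into account.

**Theorem 3.** *Consider a binary pairwise model with symmetric coupling matrix $J$, having zero diagonal. If*
$$\|J\|_2+2\max_{ij}|J_{ij}|<1,\tag{11}$$
*then parallel and sequential LBP converge to a unique fixed point, for all local fields and all initial messages.*

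*Proof.* Since $\sum_jJ_{ij}^2\le\|J\|_2^2$ and $N_{ij}\le|J_{ij}|$, condition (11) implies (9). Appendix B shows that (11) allows at most one fixed point. The double cover also satisfies (11), and its fixed points correspond to those of $f^2$. Apply Theorem 1 and Corollary 1. ∎

### F. Sharpness

**Theorem 4.** *In each of the following cases there is a binary pairwise model, with an order of the variables and initial messages, for which neither sequential LBP nor the even iterates of parallel LBP converge.*

*(a) The maximum degree is a given $\Delta\ge3$, and all strengths equal a given $t<1$ with $(\Delta-1)t^2>1$.*

*(b) For a given integer $d\ge1$ and a given $\varepsilon>0$, the left side of (9) is less than $1+\varepsilon$. Each variable has $d$ factors with strength within $\varepsilon$ of $1/(\sqrt d+1)$, and its other factors contribute less than $\varepsilon$ to (9).*

*Proof.* Take zero fields and write the message from $i$ to $j$ as $e^{\nu_{ij}x_j}$. Rule (1) becomes $\tilde\nu_{ij}=\phi_{\tanh J_{ij}}(\sum_{k\ne j}\nu_{ki})$, where $\phi_t(x)=\operatorname{atanh}(t\tanh x)$.

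(a) Join two variables $a$ and $b$ by $\Delta$ paths of length two, with $\tanh J_{ij}=t$ on every edge. Visit $a$, then $b$, then the midpoints. Suppose all messages out of $a$ equal $x$ and all messages out of $b$ equal $y$. One sweep, or two parallel steps, maps $(x,y)$ to $(g(y),g(x))$, where $g(x)=\phi_t((\Delta-1)\phi_t(x))$. The function $g$ is odd and bounded, and $g'(0)=(\Delta-1)t^2>1$. So it has a fixed point $x_*>0$, and the orbit of $(x_*,-x_*)$ changes sign forever.

(b) Take the complete bipartite graph of degree $d+m$. Put $\tanh J_{ij}=-t$ on a $d$-regular subgraph and $\tanh J_{ij}=\epsilon$ on the other edges. Visit one side and then the other. On messages that are constant on each type of edge, half a sweep or one parallel step acts as
$$F(u,w)=\big(-\phi_t((d-1)u+mw),\ \phi_\epsilon(du+(m-1)w)\big).$$
At the origin, $F'$ has determinant $t\epsilon(d+m-1)$ and trace $(m-1)\epsilon-(d-1)t$.

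Let $\epsilon_0$ be the value at which the determinant is 1. As $m\to\infty$, we have $m\epsilon_0^2\to0$, and the trace at $\epsilon_0$ tends to $1/t-(d-1)t$. This limit decreases in $t$ and equals 2 at $t=1/(\sqrt d+1)$. Fix $t$ slightly larger than this value, and take $m$ large. The eigenvalues then cross the unit circle transversally at $\epsilon_0$, at points $e^{\pm i\omega}$ with $0<\omega<\pi/3$.

As $F$ is odd, its normal form at $\epsilon_0$ is $z\mapsto e^{i\omega}z(1+c|z|^2)+O(|z|^5)$. The log-determinant of this map is $4\operatorname{Re}c\,|z|^2+O(|z|^4)$. Passing to the normal form does not change the mean, over circles $|z|=\text{const}$, of the quadratic part of $\log\det F'$. That quadratic part is negative definite, because $\log\phi_t'(x)=\log t-(1-t^2)x^2+O(x^4)$. Hence $\operatorname{Re}c<0$.

The Neimark–Sacker theorem [8, §4.7] states that a transversal crossing with $\operatorname{Re}c<0$ and $e^{ik\omega}\ne1$ for $k\le4$ produces a small closed invariant curve around the fixed point. The curve exists for $\epsilon$ slightly above $\epsilon_0$ and shrinks to the origin as $\epsilon\downarrow\epsilon_0$. By the implicit function theorem, $F^2$ has no other fixed point near the origin. So no orbit of $F^2$ on the curve converges. ∎

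Part (a) shows that the threshold in Theorem 2 is exact. Part (b) shows that the constant 1 in (9) is optimal and that the denominators $1-N_{ij}$ cannot be dropped.

One might hope simply to square the entries of (2). This fails: in example (a) the resulting spectral radius is $t^2\sqrt{\Delta-1}$, which can be less than 1.

## IV. General case

For larger factors we combine (6) with Lemma 1. Choose any set $\mathcal W$ of factors, to be treated as weak. Define a square matrix $B$ indexed by the messages, and a matrix $C$ with one row per message and one column per variable, as follows.

- If $I\notin\mathcal W$, row $I\to i$ of $B$ is that of $A$, and row $I\to i$ of $C$ is zero.
- If $I\in\mathcal W$, then $B_{I\to i,\,I\to j}=C_{I\to i,\,j}=\kappa(N(\psi^I,i,j))$ for $j\in I\setminus i$. The other entries of these rows are zero.

**Theorem 5.** *Suppose that $\rho(B)<1$ and $\|(1-B)^{-1}C\|_2<1$ for some $\mathcal W$. Then sequential LBP converges to a fixed point, for every order of the variables and all initial messages.*

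*Proof.* Let $T_j(n)=\|b_j'-b_j\|_1$ at the visit to $j$ in sweep $n$. Between two consecutive visits to $i$, each $j\in I\setminus i$ is visited once. By Lemma 2, that visit changes $p_{Ii}$ from $p_{Ij}K$ to $b_j'K$, where $K=b_I(x_i\mid x_j)$.

By Lemma 1(c), half the oscillation of the change in $\log p_{Ii}$ is at most
$$N(\psi^I,i,j)\sum_{J\ni j,\,J\ne I}e_{Jj}.$$
By Lemma 1(d) and (4), it is also at most $\kappa(N(\psi^I,i,j))\,(T_j+e_{Ij})$. We use the first bound for $I\notin\mathcal W$ and the second for $I\in\mathcal W$, and sum over $j$. This gives $e(n)\le Be+CT$ componentwise, where each term on the right belongs to sweep $n-1$ or $n$.

Let $\bar e$ and $\bar T$ be the vectors of $\ell_2$ norms over $n_0<n\le n_1$. Since $T_j(n)=O(r_n)$, we get $\bar e\le B\bar e+C\bar T+O(r_{n_0})$. The matrix $(1-B)^{-1}$ is nonnegative, so for some $\gamma<1$,
$$\|\bar e\|_2^2\le\gamma\|\bar T\|_2^2+O(r_{n_0}^2).$$
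On the other hand, summing (6) and using (4) gives
$$\|\bar T\|_2^2\le\|\bar e\|_2^2+2(\Phi_{n_0}-\Phi_{n_1}).$$
These two inequalities imply (7). ∎

For $\mathcal W=\emptyset$ the hypothesis is exactly $\rho(A)<1$. The opposite choice gives a quadratic condition.

**Corollary 2.** *Let $k_I$ be the spectral norm of the matrix with entries $\kappa(N(\psi^I,i,j))$ for distinct $i,j\in I$ and zero diagonal. Sequential LBP converges to a fixed point if all $k_I<1$ and*
$$\max_i\sum_{I\ni i}\Big(\frac{k_I}{1-k_I}\Big)^2<1.$$

*Proof.* Let $\mathcal W$ contain all factors. Then $B$ is block diagonal with blocks of norm $k_I$, and
$$\|(1-B)^{-1}CT\|_2^2\le\sum_I\Big(\frac{k_I}{1-k_I}\Big)^2\sum_{i\in I}T_i^2 .\qquad∎$$

For factors of size $k$ and large degree $\Delta$, this admits strengths up to $(1-o(1))/((k-1)\sqrt\Delta)$. On a regular factor graph with equal strengths, $\rho(A)<1$ requires $N<1/((k-1)(\Delta-1))$.

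## V. Comparison with other work

### A. Comparison with work of Mooij and Kappen and of Ihler et al.

The conditions in [2], [3] and [9] rest on contraction or on uniqueness of the Gibbs measure on the computation tree. They yield a unique fixed point, and [10] extends the contraction approach to sequential updates. On a tree the signs of binary couplings can be removed by flipping spins. So for zero fields and equal strengths on a regular graph, no such condition can pass $(\Delta-1)N=1$. This includes the refinement in [2] that uses local evidence.

Theorems 1, 2 and 5 pass this barrier by allowing several fixed points, which ferromagnets do have in the enlarged region. Theorem 3 passes it while retaining uniqueness and parallel updates.

The scale $(\Delta-1)N^2=1$ is the Kesten–Stigum threshold [11]. Mooij and Kappen [12] connected the spin-glass transition at this scale with the local stability of LBP on random instances. A linear counterpart of Theorem 2 is the bound $\sqrt{\Delta-1}$ of Kotani and Sunada [13] on the nonreal eigenvalues of the non-backtracking matrix. Our statements are global and hold for every instance.

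### B. Comparison with work on the Bethe free energy

Heskes [14] and Watanabe and Fukumizu [15] gave conditions for uniqueness of the fixed point. Whether uniqueness implies convergence is recorded as an open question in [2]. For sequential LBP the answer is affirmative under the hypotheses of Theorems 1, 2 and 5.

Appendix B uses the reduction to magnetizations of Welling and Teh [16]. It also uses a decomposition of the Hessian into edge terms, as do Leisenberger, Knoll and Pernkopf [17]. The additional step is to keep the signed matrix $J$ together as one global term. Condition (11) resembles the spectral condition for Glauber dynamics in [18].

Double-loop methods [19] also have Lyapunov functions, but they change the algorithm. Lemma 4 belongs to the circle of ideas relating maximal correlation to contraction of divergence [20]. The period-two conclusion of Corollary 1 has a classical analogue for symmetric threshold networks [21].

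### C. Comparison with work of Koehler and of Bolthausen

Koehler [22] proved convergence beyond correlation decay at all coupling strengths, for ferromagnetic Ising models with consistent fields and a specific initialization. Our results allow arbitrary signs, alphabets and initial messages. Example (a) of Theorem 4 is ferromagnetic, so a restriction on the strengths is then unavoidable.

For the Sherrington–Kirkpatrick model, Bolthausen [23] proved convergence of a related iteration, with the system size sent to infinity before the number of steps. Our results concern a fixed finite instance.

## VI. Numerical comparison of various bounds

The table gives the supremum of the strengths $N$ for which each result covers all pairwise models of maximum degree $\Delta$. The last column is the upper limit from Theorem 4(a).

| $\Delta$ | $\rho(A)<1$ | Theorem 1 | Theorem 2 | Upper limit |
|---|---|---|---|---|
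| 4 | 0.333 | 0.333 | – | 0.577 |
| 6 | 0.200 | 0.290 | – | 0.447 |
| 10 | 0.111 | 0.240 | – | 0.333 |
| 30 | 0.034 | 0.154 | – | 0.186 |
| 100 | 0.0101 | 0.0909 | 0.1005 | 0.1005 |
| 1000 | 0.0010 | 0.0307 | 0.0316 | 0.0316 |

As a second example, take the Sherrington–Kirkpatrick couplings $J_{ij}=\beta g_{ij}/\sqrt n$, with independent standard Gaussians $g_{ij}$. In probability, $\max|J_{ij}|\to0$, $\max_i\sum_jJ_{ij}^2\to\beta^2$ and $\|J\|_2\to2\beta$. With probability tending to one, sequential LBP therefore converges for $\beta<1$, simultaneously for all fields and initial messages. For $\beta<\frac12$, parallel LBP converges to a unique fixed point. The condition $\rho(A)<1$ requires $\beta=O(n^{-1/2})$.

## VII. Discussion

Convergence of LBP is governed by the squares of the strengths, even where uniqueness of the fixed point fails. Condition (9) has no restriction on degrees or alphabets and is sharp in the sense of Theorem 4(b). Condition (10) is the exact threshold for $\Delta\ge100$.

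We have not determined the threshold for $3\le\Delta<100$, and for $\Delta\le4$ our uniform bounds do not improve on [2]. It is natural to conjecture that (10) suffices for every $\Delta\ge3$. The restriction in our proof comes from the fourth-order error terms in Appendix A. We also make no claim about convergence rates, about factors containing zeros, or about sharpness for factors of more than two variables.

## Appendix A. Proof of Theorem 2

Put $d=\Delta$, $\eta=1/(d-1)$, $t=\sqrt\eta$, $\gamma=N^2/\eta<1$ and $\theta=\frac23+\frac1{d-2}$. Since $d\ge100$,
$$t<0.1006,\qquad\theta<0.677,\qquad1/(1-\theta)<3.1,\qquad\Lambda<3/2.$$
We write $\langle\cdot\rangle$ for the average over $\alpha\in[0,1]$ with density $2\alpha$.

For a visit that changes the belief from $b$ to $b'$, define
$$v=b'-b,\qquad\beta=b+\theta v,\qquad w=v/\beta,\qquad s=\|v\|_\beta,\qquad\bar w=E_bw=-\theta s^2.$$
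Then $-3.1\le w\le1.5$, $b\le3.1\beta$ and $\theta s^2\le3.1$.

For each incident edge, let $p$ be its marginal at the visited variable before the visit. Define $g=p-b$, $\ell=\log(p/b)$ and
$$X=\|v-g\|_\beta^2,\qquad u=s+\|g\|_1,\qquad Y=\|g\|_\beta^2+2\sum(g-b\ell)(d-2-w+\bar w).$$

**Lemma 5.** *At every visit, with sums taken over the incident edges,*
$$2(d-2)(\Phi'-\Phi)+\sum X+4s^4\le\sum Y .$$

*Proof.* Add dummy edges with $p=b$, so that there are exactly $d$ edges. These have $X\ge0$ and $Y=0$, so it suffices to treat this case.

Put $R=\log(b'/b)$ and $D=D(b\|b')$. By Lemma 2, the sum of $\ell$ over the edges differs from $R$ by a constant. Expanding the squares gives
$$\sum X=ds^2-2\operatorname{Cov}_b(w,R)+\sum_{\text{edges}}\Big(\|g\|_\beta^2-2\sum(g-b\ell)(w-\bar w)\Big).$$
Also $\sum(g-b\ell)=D(b\|p)$ for each edge, and $\operatorname{Cov}_b(w,R)=E_b[wR]-\theta s^2D$. By (6), it remains to prove
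$$2(d-2-\theta s^2)D-\big(ds^2-2E_b[wR]\big)\ge4s^4.\tag{12}$$

Let $\beta_0=b+\frac23v$ and $w_0=v/\beta_0\in(-3,\frac32)$, and put
$$W=\sum\beta_0w_0^2,\qquad Q=\sum\frac{\beta_0w_0^4}{1-\frac2{15}w_0}.$$
Since $\sum\beta_0w_0=0$, Cauchy–Schwarz gives $Q\ge W^2$. Since $\beta=\beta_0(1+w_0/(d-2))$, we have $\beta_0\le1.032\beta$ and $s^2\le1.032W$.

The variable $a=\alpha-\frac23$ has moments $\langle a\rangle=0$, $\langle a^2\rangle=\frac1{18}$ and $\langle a^3\rangle=-\frac1{135}$. By Cauchy–Schwarz,
$$\Big\langle\frac1{1+aw_0}\Big\rangle=1+w_0^2\Big\langle\frac{a^2}{1+aw_0}\Big\rangle\ge1+\frac{w_0^2}{18\,(1-\frac2{15}w_0)}.$$
Thus (3) gives $2D\ge W+Q/18$.

Next let $m=(b+b')/2=\beta_0(1-w_0/6)$. The logarithmic mean is at most the arithmetic mean, so $vR\ge v^2/m$. Consequently
$$ds^2-2E_b[wR]\le\sum\frac{v^2}\beta\Big(d-2+\frac vm\Big)=(d-2)W+\frac16\sum\frac{v^4}{\beta m\beta_0}\le(d-2)W+0.19\,Q.$$
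The last step uses $\beta_0/\beta\le1.032$ and $(1-\frac2{15}w_0)/(1-\frac16w_0)\le\frac{16}{15}$.

Finally, $\theta s^2W\le0.7Q$ and $\theta s^2\le3.1$. So the left side of (12) is at least
$$\Big(\frac{d-5.1}{18}-0.89\Big)Q\ge4.38\,Q\ge4s^4.\qquad∎$$

Now fix a visit after the first sweep and an incident edge. A superscript minus refers to the preceding visit on this edge, which took place at its other end. Put $y=u^-$.

**Lemma 6.** *We have $\|g\|_1\le ty$ and $Y\le\gamma X^-+\eta\,(0.72s^4+2.06y^4)$.*

*Proof.* Let $K$ be the conditional distribution of this end given the other, taken from the edge belief at the preceding visit. Put $\delta=v^--g^-$. By Lemma 2, $b=p^-K$ and $g=\delta K$. We have $\tau=\|\delta\|_1\le y$, so Lemma 1(a) gives the first claim.

If $\tau=0$, then $Y=0$. Otherwise put $\sigma=|\delta|/\tau$, $M=\sigma K$ and $z=\|\sigma-\beta^-\|_1$. Then
$$X^-=\tau^2\big(1+\|\sigma-\beta^-\|^2_{\beta^-}\big)\ge\tau^2(1+z^2).\tag{13}$$

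For any two images $P,C$, the ratio $P/C$ has mean 1 under $C$ and varies by a factor of at most $\frac32$. Hence $\|P-C\|_C^2\le\frac1{24}$. Lemma 1(b) then shows that every $\xi$ with sum zero satisfies
$$\|\xi K\|_C\le\tfrac{25}{24}\,t\,\|\xi\|_1.\tag{14}$$
In particular, $\|g\|_\beta\le\sqrt{3.1}\,\|g\|_b\le0.185\,y$.

*Step 1: writing $Y$ as an average of norms.* For $\alpha\in[0,1]$ put
$$C=b+\alpha g=(p^-+\alpha\delta)K,\qquad\omega=\frac C\beta-1-(w-\bar w),\qquad B=\frac C{1+\eta\omega}.$$
Since $C\le1.5\,b\le4.65\,\beta$ and $\operatorname{osc}w\le4.6$, we have $|\eta\omega|\le\frac1{12}$. The pointwise identity $2(g-b\ell)=\langle g^2/C\rangle$ gives $\eta Y=\langle\|g\|_B^2\rangle$.

Let $Z=\sum B\le\frac{12}{11}$. By Jensen's inequality, $1/Z\le1+\eta E_C\omega$. Put
$$h=\|M-C\|_C+\eta\,(E_C\omega^2)^{1/2}<0.29 .$$
By the triangle inequality,
$$\mathcal E:=\|M\|_B^2-1/Z=\min_c\|M-cB\|_B^2\le\big(\|M-C\|_B+\|C-B\|_B\big)^2\le\tfrac{12}{11}h^2.$$
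Hence $Z\|M\|_B^4=1/Z+(2+Z\mathcal E)\mathcal E\le1+\eta E_C\omega+2.3h^2$. Lemma 1(b) now gives
$$Y\le\gamma\tau^2\big(1+\eta\langle E_C\omega\rangle+2.3\langle h^2\rangle\big).\tag{15}$$

*Step 2: the mean of $\omega$.* Since $C-\beta=\alpha g-\theta v$,
$$E_C\omega=\|\alpha g-\theta v\|_\beta^2-\alpha\sum gw\le(0.185\,\alpha y+\theta s)^2+0.185\,\alpha ys.$$
Using $\langle\alpha\rangle=\frac23$ and $\langle\alpha^2\rangle=\frac12$, we obtain
$$\langle E_C\omega\rangle\le0.46s^2+0.3sy+0.02y^2.\tag{16}$$

*Step 3: the size of $h$.* From $C\le4.65\beta$ and $E_C(w-\bar w)^2\le1.5E_bw^2\le4.65s^2$ we get
$$(E_C\omega^2)^{1/2}\le\sqrt{4.65}\,\big(\|C-\beta\|_\beta+s\big)\le3.62s+0.4y.$$
Moreover, $\beta^--(p^-+\alpha\delta)=(\theta-\alpha)v^--(1-\alpha)g^-$. This vector has $\ell_1$ norm at most $a_\alpha y$, where $a_\alpha=\max(|\theta-\alpha|,1-\alpha)$. Since $\frac23\le\theta\le1$,
$$\langle a_\alpha^2\rangle\le\langle(1-\alpha)^2+(\alpha-\tfrac23)^2\rangle=\tfrac29 .$$
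By (14), $\|M-C\|_C\le\frac{25}{24}t(z+a_\alpha y)$. Minkowski's inequality and $\eta\le0.1006\,t$ give
$$\langle h^2\rangle^{1/2}\le t\,\big(\tfrac{25}{24}z+0.54y+0.37s\big).$$
Now use $(a+a')^2\le a^2/0.026+a'^2/0.974$ and $\eta\le\frac1{99}$ to obtain
$$2.3\langle h^2\rangle\le z^2+2.37\,\eta\,(0.54y+0.37s)^2.\tag{17}$$

Combining (13) and (15)–(17) with $\tau\le y$ gives
$$Y\le\gamma X^-+\eta\,y^2\,(0.8s^2+1.25sy+0.72y^2).$$
The lemma follows from $s^2y^2\le\frac12(s^4+y^4)$ and $sy^3\le\frac14s^4+\frac34y^4$. ∎

*Proof of Theorem 2.* Let each edge store the values $X$ and $u$ from the latest visit to either of its ends. Put
$$L=2(d-2)\Phi+\sum_{\text{edges}}\Big(X+\frac{2.06\,\eta}{1-t}\,u^4\Big).$$
By Lemma 6, $u\le s+ty$, so convexity gives $u^4\le(1-t)^{-3}s^4+ty^4$. Lemmas 5 and 6 therefore show that each visit after the first sweep satisfies
$$L'-L\le-(1-\gamma)\sum X^--\Big[4-d\eta\Big(0.72+\frac{2.06}{(1-t)^4}\Big)\Big]s^4.$$
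For $d\ge100$ the bracket is at least $4-3.91>0$.

By Lemma 1(d) and (13), $e_{Ii}^2\le\kappa(N)^2X^-$ on each incident edge. So $L$ decreases by at least a constant times $r_n^2$ in sweep $n$. After that sweep the stored values contribute $O(r_n^2)$ to $L$. Lemma 3 completes the proof. ∎

## Appendix B. Proof that (11) implies uniqueness

Given means $m_i,m_j\in(-1,1)$, there is a unique distribution proportional to $\exp(J_{ij}x_ix_j+y_{ij}x_i+y_{ji}x_j)$ with these means. At a fixed point of LBP, the means $m$ of the beliefs determine the messages and satisfy
$$h_i=\sum_jy_{ij}(m_i,m_j)-(d_i-1)\operatorname{atanh}m_i .$$
It suffices to show that the right side has a positive definite Jacobian throughout the cube. It is then injective, because the cube is convex.

Put $v_i=1-m_i^2$. For each edge, let $c$ be the covariance of the distribution above, and put
$$w=\sqrt{v_iv_j},\qquad q=\frac c{w^2-c^2},\qquad S=q^2\Big(1-\frac{c^2}{w^2}\Big).$$
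The derivative of $(y_{ij},y_{ji})$ is the inverse of the covariance matrix. Hence the quadratic form of the Jacobian is
$$\sum_i\frac{z_i^2}{v_i}-z^{T}Jz+\sum_{\{i,j\}}\big[S(v_jz_i^2+v_iz_j^2)-2(q-J_{ij})z_iz_j\big].\tag{18}$$

Let $\epsilon_{ij}=J_{ij}^2/(1-2|J_{ij}|)^2$. By (11), $\sum_j\epsilon_{ij}<1$ and $1-\|J\|_2>2\max|J_{ij}|$. Also $1/v_i=1+m_i^2/v_i$. For $z\ne0$, the first two terms of (18) therefore exceed
$$\sum_i\sum_j\epsilon_{ij}\big(m_i^2/v_i+2|J_{ij}|\big)z_i^2 .$$
We assign these summands to the edges and show that each resulting edge form is nonnegative.

Fix an edge. After flipping one spin we may assume that its coupling, now written $J$, is positive. Write $\epsilon=\epsilon_{ij}$ and $p=|m_im_j|$. The coefficient of $z_i^2$ is $Sv_j+\epsilon m_i^2/v_i+2\epsilon J$, and that of $z_j^2$ is analogous. By Cauchy–Schwarz, their geometric mean is at least
$$Sw+\epsilon p/w+2\epsilon J\ge2\sqrt{S\epsilon p}+2\epsilon J.\tag{19}$$
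We must show that this is at least $|q-J|$.

The edge probabilities are $\frac14[(1+x_im_i)(1+x_jm_j)+x_ix_jc]$, and their cross ratio is $e^{4J}$. This gives $c>0$ and
$$\frac1{2q}=\coth2J-m_im_j-c.$$
By Lemma 1(e), $c\le c/w\le J$. Also $0<\coth2J-1/(2J)<J$. Hence
$$|q-J|=2Jq\,\Big|\frac1{2J}-\frac1{2q}\Big|\le2Jq\,(p+J).$$

Since $m_im_j+c=E[x_ix_j]<1$, we have $q\le(e^{4J}-1)/4\le J/(1-2J)^2$. This says that $\epsilon\ge Jq$. Furthermore,
$$\sqrt{S\epsilon}\ge\frac{Jq\sqrt{1-J^2}}{1-2J}\ge Jq .$$
As $\sqrt p\ge p$, the right side of (19) is at least $2Jq(p+J)\ge|q-J|$. So (18) is positive definite. ∎
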